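\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kh}{K_{\mathrm{het}}}
\newcommand{\Rs}{R_{\mathrm{sym}}}
\newcommand{\nb}{\mathsf{B}}

\begin{document}

\title{Sparse-pilot intradyne reception and a cube-root linewidth law for quantum key distribution with true local oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the secret-key rate of a lossy link depends on the linewidth of its free-running lasers. For combined linewidth $\Delta f$, symbol rate $\Rs$ and fixed loss, the secret-key capacity falls below the repeaterless bound by an amount of exact order $(\Delta f/\Rs)^{1/3}$, however much optical power is available. The same law holds for coherent states with intradyne reception, relative to their ideal rate. It is attained by one pilot pulse per roughly $(\Rs/\Delta f)^{1/3}$ symbols. This frees the pilot polarisation for data and, for narrow lasers, nearly doubles the highest key rate possible with a polarisation-multiplexed pilot.
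\end{abstract}

\section{Introduction}

Continuous-variable quantum key distribution (CV-QKD) needs only the lasers, modulators and coherent receivers of a telecom link~\cite{GG02,Weedbrook}. Bob reads out Alice's weak pulses by beating them against a local oscillator (LO). An LO sent through the fibre is exposed to the eavesdropper, so present systems use a second laser at the receiver, a \emph{true} LO. The phase difference of the two lasers then performs a random walk, which has to be tracked.

The first solutions alternated signal and reference pulses~\cite{Qi,Soh}. They lose time slots, and the drift between reference and signal appears as excess noise~\cite{Marie}. Laudenbach et al.~\cite{Laudenbach} avoided both problems with a continuous pilot tone, separated from the signal in frequency and polarisation, and demonstrated intradyne reception at 250\,Mbaud with very low excess noise. The price is that one of the two polarisations produces no key. Other systems place the pilot in a neighbouring band~\cite{Kleis17,Hajomer} or recover the phase from the data~\cite{Kleis19}. Recent work uses two pilots~\cite{Nascimento} or improved estimators~\cite{Xu}, and residual phase noise is still the largest modelled noise term in the 100\,km system of Ref.~\cite{Xu}. These works assess particular methods. They leave open how much key \emph{every} method must lose.

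Capacity theory has not answered this question either. With a shared phase, a link of transmittance $T$ has secret-key capacity $-\ln(1-T)$ nats per mode~\cite{PLOB}, and its finite-energy capacity was found recently~\cite{Falco,Pirandola26}. Phase noise without loss is also solved~\cite{LamiWilde,Arqand}. For loss and dephasing together there are positivity results and lower bounds~\cite{Mele,Zhuang}, and for memoryless channels a reduction to state distillation~\cite{PBBS}. The usual upper bound is the smaller of the two separate capacities. For weak phase noise this is just $-\ln(1-T)$, which shows no penalty.

In this work we find the order of the penalty. Let $\sigma^2=2\pi\Delta f/\Rs$ be the phase variance per symbol. Three costs compete. A pilot every $M$ symbols wastes a fraction of order $1/M$ of the rate. A modulation of $N$ photons falls short of the ideal rate by order $1/N$. The drift between pilots costs about $\sigma^2MN$. They balance at $M\sim N\sim\sigma^{-2/3}$. We prove that this balance is achievable and, as our main contribution, that no protocol improves on its order $\sigma^{2/3}$. The limit covers any pilot format and estimator, as well as non-classical light and quantum memories. Sparse reference pulses are a familiar idea. What is new, to our knowledge, is the rate formula for them and the two converse bounds. All results are analytical.

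\section{Sparse-Pilot Detection Scheme with Free-Running Local Oscillator}\label{sec:scheme}

\subsection{Link Model}

Each time slot holds $d\in\{1,2\}$ polarisation modes. Every mode passes the pure-loss channel $\mathcal L_T$ and is then rotated by the phase $\theta$ of its slot. The initial phase is uniform, and the increments between slots are independent centred Gaussians of variance $\sigma^2$. Eve receives the public messages and the whole environment of this channel, so the phase noise is untrusted. Rates are asymptotic and given in nats per mode, pilot modes included. We consider two capacities.
\begin{itemize}
\item $K(T,\sigma)$ allows arbitrary local quantum operations, unlimited energy and two-way public discussion.
\item $\Kh(T,\sigma)$ restricts Alice to coherent states $\ket X$, of arbitrary distribution with finite mean energy. Bob measures both quadratures of each mode, as an ideal intradyne receiver does, and obtains $Y=e^{i\theta}(\sqrt T X+\zeta)$ with $\zeta\sim\mathcal{CN}(0,1)$. All further processing is classical and may be two-way.
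\end{itemize}
Pilot pulses, tones and residual carriers are particular choices of the inputs and are therefore included.

Bob may send feedback during the transmission, but it takes time to arrive. We assume that Alice's input cannot depend on the outputs of the last $\sigma^{-2/3}$ slots. For $\Kh$ this delay is multiplied by a constant that depends on $T$. Prepare-and-measure protocols use no feedback and always qualify. For the lasers of Ref.~\cite{Laudenbach}, $\sigma^{-2/3}$ is about five slots, the round trip through two metres of fibre.

We write $t=T/(1-T)$, $N'=(1-T)N$ and $g(x)=(x+1)\ln(x+1)-x\ln x$. Entropy is $S(\cdot)$, differential entropy is $h(\cdot)$ and relative entropy is $S(\cdot\|\cdot)$.

\subsection{Transmitter and Receiver Setup}

Alice groups the slots into blocks of $M$, that is, of $D=dM$ modes. One mode of the first slot carries a bright pilot. The other $D-1$ modes carry independent Gaussian-modulated coherent states of mean photon number $N$. Equivalently, Alice sends one arm of a two-mode squeezed vacuum in each data mode and measures both quadratures of the retained arms $A$. Bob measures both quadratures of all modes.

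To approach $K$ instead of $\Kh$, they leave the data modes unmeasured and distil entanglement from them.

\subsection{Digital Signal Processing}

Bob rotates the data modes $B$ of a block back by the measured angle of its pilot. The pilot's angular error does not depend on the true phase, so the corrected blocks are independent and identically distributed. This error vanishes as the pilot gets brighter. The residual phases of modes in slots $k,k'\in\{0,\dots,M-1\}$ then have covariance $\sigma^2\min(k,k')$. This covariance matrix $\Sigma$ has trace $d\sigma^2M(M-1)/2$ and non-zero eigenvalues
\begin{equation}\label{eq:eig}
\lambda_i=\frac{d\sigma^2}{4\sin^2\frac{(2i-1)\pi}{4M-2}}\le\frac{d\sigma^2M^2}{(2i-1)^2},\qquad i=1,\dots,M-1 .
\end{equation}
Reverse reconciliation and privacy amplification follow, with each block treated as one symbol.

\section{Key-Transmission Performance and Its Limits}

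Without phase noise, the coherent-state protocol has the known rate~\cite{Grosshans}
\[
\kappa_N=\ln(1+TN)-g(N')+g\Big(\frac{N'}{1+TN}\Big),\qquad
\kappa=\lim_{N\to\infty}\kappa_N=\frac{-\ln(1-T)}{T}-1 .
\]

\begin{theorem}\label{thm}
Fix $T_0<1$ and put $\Lambda=\ln(e/T)$. There are $c,C,\sigma_0>0$, depending only on $T_0$, such that the following holds for $0<T\le T_0$ and $0<\sigma\le\sigma_0$.

\textup{(a)} For arbitrary protocols,
\[
c\,T\sigma^{2/3}\;\le\;-\ln(1-T)-K(T,\sigma)\;\le\;C\,T\Lambda^{1/3}\sigma^{2/3}.
\]

\textup{(b)} The scheme of Sec.~\ref{sec:scheme} gives $\kappa-\Kh(T,\sigma)\le CT\Lambda^{1/3}\sigma^{2/3}$. Conversely, for each $T$ there are $c_T,\sigma_T>0$ with
\[
\kappa-\Kh(T,\sigma)\ge c_T\,\sigma^{2/3}\qquad\text{for }\sigma\le\sigma_T .
\]
This last bound holds even if Eve receives only the lost light $\ket{\sqrt{1-T}X}$, that is, if the phase noise is trusted noise of the LO.
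\end{theorem}

At fixed loss both penalties are thus $\Theta(\sigma^{2/3})$. In (a) the dependence on distance is also determined, up to the factor $\Lambda^{1/3}$, which stays below 3 up to 110\,dB of loss.

In Secs.~\ref{sec:ach} and~\ref{sec:gen}, $c$ and $C$ denote positive constants that depend only on $T_0$ and may change from line to line.

\subsection{Key Rate of the Sparse-Pilot Scheme}\label{sec:ach}

\begin{proposition}\label{prop}
Let $\nu=tN+T/(1-T)^2$ and $\Delta=\sum_i g(\nu\lambda_i)$. For all $M\ge1$ and $N>0$,
\begin{align}
D\,K&\ge(D-1)\,[g(N)-g(N')]-\Delta,\label{eq:achK}\\
D\,\Kh&\ge(D-1)\,\kappa_N-\Delta-TN\operatorname{tr}\Sigma .\label{eq:achH}
\end{align}
\end{proposition}

\begin{proof}
Let $\rho_{AB}$ be the state of a corrected block, and $\rho^0_{AB}$ the same state without phase noise. The energy of the data modes does not depend on the pilot power, and entropy is continuous at bounded energy. We may therefore work in the bright-pilot limit.

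We first show that $S(\rho)-S(\rho^0)\le\Delta$. Let $l$ and $m$ be the vectors of lost and received photon numbers. The state $\rho^0$ is a mixture over $l$ of pure states $\sum_m\sqrt{p(m|l)}\ket{l+m}_A\ket m_B$. These lie in orthogonal subspaces, which phase rotations preserve. Given $l$, the $m_k$ are independent negative binomials with parameters $l_k+1$ and $TN/(N+1)$, so their variances are at most $(l_k+1)T/(1-T)^2$.

Phase noise multiplies the $(m,m')$ entry by $\exp[-\frac12(m-m')^{\mathsf T}\Sigma(m-m')]$. This is the overlap of the coherent states with amplitudes $\Sigma^{1/2}m$ and $\Sigma^{1/2}m'$. Hence the dephased $l$-component has the same entropy as the mixture of these coherent states with weights $p(m|l)$. Displace that mixture to zero mean. The mode belonging to the $i$th unit eigenvector $e_i$ of $\Sigma$ then contains $\lambda_i\operatorname{Var}(e_i\cdot m\,|\,l)$ photons. The entropy is therefore at most $\sum_i g(\lambda_i\operatorname{Var}(e_i\cdot m\,|\,l))$. Averaging over $l$, with $\E l_k=N'$ and $g$ concave, gives $\Delta$.

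The reverse coherent information $S(A)-S(AB)$ is an achievable rate~\cite{DW,RCI}, which proves~\eqref{eq:achK}.

For the measured protocol, the Devetak--Winter rate~\cite{DW} is $I(X;Y)-S(AB)+S(A|Y)$. Let $\vartheta$ be the vector of residual phases. We have $S(A|Y)\ge S(A|Y\vartheta)$ and $I(X;Y)\ge I(X;Y|\vartheta)-I(\vartheta;Y|X)$. The terms conditioned on $\vartheta$ take their noiseless values. Comparing $Y$ with the unrotated Gaussian output gives
\[
I(\vartheta;Y|X)\le TN\sum_k\E|e^{i\vartheta_k}-1|^2\le TN\operatorname{tr}\Sigma ,
\]
and~\eqref{eq:achH} follows.
\end{proof}

To control the cost of finite modulation, write $g(x)=\ln x+\psi(1/x)$, where
\[
\psi(u)=\frac{(1+u)\ln(1+u)}{u}=\int_0^1\frac{1+u}{1+ru}\,dr .
\]
The integral shows that $0\le\psi'\le\frac12$ and $\frac1{3(1+u)^3}\le-\psi''(u)\le\frac13$. With $u=1/N'$ one has $\kappa_N=\psi(u+t)-\psi(u)$. So $\kappa_N$ increases with $N$, and
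\begin{equation}\label{eq:finiteN}
\frac{ut}{3(1+u+t)^3}\le\kappa-\kappa_N\le\frac{ut}{3},\qquad
g(N)-g(N')\ge-\ln(1-T)-\frac{t}{2N}.
\end{equation}

If $\sigma^2\Lambda>1$, the upper bounds on the penalties in Theorem~\ref{thm} are trivial. Otherwise choose $M=N=\lceil(\sigma^2\Lambda)^{-1/3}\rceil$. Then $a=d\sigma^2M^2\nu$ is at most $CT/\Lambda$. From~\eqref{eq:eig} and $g(x)\le x+x\ln(1+1/x)$ we get
\[
\Delta\le Ca\,[1+\ln(1+1/a)]\le CT ,
\]
and also $TN\operatorname{tr}\Sigma\le CT$. By Proposition~\ref{prop} and~\eqref{eq:finiteN}, both penalties are at most $CT/M$. This proves the achievability statements of the theorem.

Table~\ref{tab} evaluates~\eqref{eq:achH} at the symbol rate and 40\,km transmittance of Ref.~\cite{Laudenbach}. A coherent-state intradyne system that reserves one polarisation for the pilot cannot exceed $\kappa$ per slot, even with perfect phase recovery; this follows from~\eqref{eq:winf} below. Sparse pilots exceed that ceiling, by a factor that tends to two. The first row corresponds to two lasers of 20\,kHz linewidth, the class used for the LO in Ref.~\cite{Laudenbach}. We claim no gain for the 400\,kHz transmitter laser of that experiment.

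\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Combined linewidth & $\sigma^2$ & $M=N$ & Key [bit/slot] & Ratio to ceiling\\
\hline\hline
40\,kHz & $1.0\times10^{-3}$ & 4 & $\ge0.097$ & $\ge1.25$\\
2\,kHz & $5.0\times10^{-5}$ & 10 & $\ge0.130$ & $\ge1.69$\\
200\,Hz & $5.0\times10^{-6}$ & 20 & $\ge0.142$ & $\ge1.84$\\
\hline
\end{tabular}
\caption{Values of the closed formula~\eqref{eq:achH} for $T=0.1$, $\Rs=250$\,Mbaud and $d=2$. The ceiling for a polarisation-multiplexed pilot is $0.0773$\,bit per slot. Both sides of the comparison assume ideal detection and reconciliation.}
\label{tab}
\end{table}

\subsection{One Phase Excursion per Block}\label{sec:tent}

Both converse proofs keep only a small part of the phase noise. Divide the slots of an arbitrary protocol into $\nb$ blocks of even length $M$, padding with vacuum if necessary. Put $D=dM$ as before.

In each block, project the vector of phase increments onto $(1,\dots,1,-1,\dots,-1)/\sqrt M$. Orthogonal projections of independent identical Gaussians are independent. So in the $k$th slot of block $b$,
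\[
\theta=\theta'+Z_bf_k,\qquad f_k=\frac{2\min(k,M-k)}{M},\qquad Z_b\sim\mathcal N(0,s^2),\qquad s^2=\frac{\sigma^2M}{4},
\]
where the $Z_b$ and the process $\theta'$ are mutually independent.

Bob could generate the rotations $\theta'$ himself, so we regard them as part of the protocol. By the feedback assumption, the inputs of a block do not depend on its outputs. The protocol thus alternates local operations and public discussion with uses of the memoryless block channel $\mathcal D\circ\mathcal L_T^{\otimes D}$, where
\[
\mathcal D(\rho)=\E_Z\,e^{iZG}\rho\,e^{-iZG},\qquad G=\sum_kf_k\hat m_k .
\]
From now on $k$ runs over the $D$ modes, and $\hat m_k$ is the received photon number. Modes with $f_k\ge\frac12$ are called \emph{central}. Their number $H$ is at least $D/2$.

\subsection{Limit for Arbitrary Protocols}\label{sec:gen}

Take $\frac12\sigma^{-2/3}\le M\le\sigma^{-2/3}$. Then $s$, $s\sum_kf_k$ and $s^2\sum_kf_k^2$ are all at most 1. We show that a protocol loses at least $cT$ nats per block. Bright blocks lose this amount to the phase excursion, and dark blocks lose it for lack of photons.

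\paragraph{Privacy test.}
We use the following standard fact~\cite{HHHO,WTB}; see Ref.~\cite{Falco}, Sec.~5, for infinite dimensions. A protocol that produces a key with $\mathcal K$ values and error $\varepsilon$ can be run with all local systems retained. There is then a projector $\Pi$ on Alice's and Bob's systems which the final state passes with probability at least $(1-\varepsilon)^2$, while every separable state passes with probability at most $1/\mathcal K$.

Write $\mathcal N\preceq\mathcal N'$ if $\mathcal N'-\mathcal N$ is completely positive. Replacing the block maps by larger ones can only increase the unnormalised probability of passing. If the replacements are entanglement-breaking channels, the final state is separable. This is the comparison behind the max-relative-entropy bound of Ref.~\cite{CMH}.

\paragraph{Comparison with an intercept--resend channel.}
Let
\[
\mathcal M_T(\rho)=\int\frac{d^2\alpha}{\pi}\bra\alpha\rho\ket\alpha\,\ket{\sqrt T\alpha}\!\bra{\sqrt T\alpha},
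\]
which is entanglement breaking. Let $V_l$ be the Kraus operator of $\mathcal L_T^{\otimes D}$ for the loss of $l=(l_1,\dots,l_D)$ photons. Define
\[
\gamma_l=t\sum_kf_k(l_k+1),\qquad
\nu_l=\frac{s^2T}{(1-T)^2}\sum_kf_k^2(l_k+1),\qquad
A_{j,l}=e^{-s^2(G-\gamma_l)^2/2}\,\frac{s^j(G-\gamma_l)^j}{\sqrt{j!}} .
\]
Summing the exponential series shows that, for each $l$, the $A_{j,l}$ with $j=0,1,\dots$ are Kraus operators of $\mathcal D$. The maps $\mathcal N_{l,j}(\rho)=A_{j,l}V_l\rho V_l^\dagger A_{j,l}$ therefore sum to the block channel, and $(l,j)$ is an outcome that Eve can measure.

\begin{lemma}\label{lem:dom}
We have $(1-T)\mathcal L_T\preceq\mathcal M_T$ and
\[
(1-T)^D\sum_{l,j}\Big(1+\frac{Tj}{\nu_l}\Big)\mathcal N_{l,j}\preceq\mathcal D\circ\mathcal M_T^{\otimes D}.
\]
\end{lemma}

\begin{proof}
It suffices to compare unnormalised Choi operators. Consider first one mode. The Choi operator of $\mathcal L_T$ is $\sum_l\ket{v_l}\!\bra{v_l}$, where
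\[
\ket{v_l}=\sum_m\Big[\binom{l+m}{m}T^m(1-T)^l\Big]^{1/2}\ket{l+m,m},\qquad\|v_l\|^2=\frac1{1-T}.
\]
In the normalised vector, $m$ has mean $t(l+1)$ and variance $(l+1)T/(1-T)^2$. The Choi operator of $\mathcal M_T$ is
\[
J=\int\frac{d^2\alpha}\pi\ket{\bar\alpha,\sqrt T\alpha}\!\bra{\bar\alpha,\sqrt T\alpha},\qquad 0\le J\le1 .
\]
For $x$ near 1,
\[
\bra{\bar\alpha,\sqrt T\alpha}x^{\hat m}\ket{v_l}=\frac{(1-T)^{l/2}\alpha^l}{\sqrt{l!}}\,e^{[Tx-(1+T)/2]|\alpha|^2},
\]
and the Gaussian integral gives
\[
Jx^{\hat m}\ket{v_l}=(1+T-Tx)^{-(l+\hat m+1)}\ket{v_l}.
\]
At $x=1$ this says that $v_l$ has eigenvalue 1. (Ref.~\cite{Falco} uses a fixed-photon-number version of this fact.) The derivative at $x=1$ says that $[\hat m-t(l+1)]v_l$ has eigenvalue $T$. The $v_l$ are orthogonal, so the first claim follows.

For $D$ modes, $v_l=\bigotimes_kv_{l_k}$ is an eigenvector of $J^{\otimes D}$ with eigenvalue 1. The vector $w_l=s(G-\gamma_l)v_l$ is an eigenvector with eigenvalue $T$, and $\|w_l\|^2=\nu_l\|v_l\|^2$. All these vectors are mutually orthogonal, so
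\[
J^{\otimes D}\ge(1-T)^D\sum_l\Big(\ket{v_l}\!\bra{v_l}+\frac T{\nu_l}\ket{w_l}\!\bra{w_l}\Big).
\]
Apply $\mathcal D$ to both sides, using the Kraus operators $A_{j,l}$ on the $l$th term. The second claim then follows from $A_{j,l}w_l=\sqrt{j+1}\,A_{j+1,l}v_l$.
\end{proof}

\paragraph{Bright and dark blocks.}
Lemma~\ref{lem:dom} charges each block the penalty
\[
\phi=\min\{1,\ln(1+Tj/\nu_l)\}.
\]
To classify the blocks, Eve marks each photon lost from a central mode independently with probability $\eta=s^2/4$. She sets $\chi=1$ (\emph{bright}) if at least one photon is marked, and $\chi=0$ (\emph{dark}) otherwise. Let $n_{\rm c}$ and $l_{\rm c}$ be the numbers of photons sent and lost in the central modes, and put $r=1-\eta(1-T)$.

\begin{lemma}\label{lem:bright}
There is $c_1>0$, depending only on $T_0$, such that for every input state of a block
\[
\E\phi\ge c_1T\,\E\chi,\qquad \E[(1-\chi)\,l_{\rm c}]\le\frac1{\eta(1-T)} .
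\]
\end{lemma}

\begin{proof}
The law of $(l,j,\chi)$ depends only on the photon-number distribution of the input. So we may fix the input numbers $n_k$. Then $\Pr(\chi=0)=r^{n_{\rm c}}$, and the second claim follows from $n_{\rm c}r^{n_{\rm c}}\le1/(1-r)$.

Put $U=s^2\sum_kf_k^2n_k$ and $\bar U=\max(U,1)$. Since $U\ge\eta n_{\rm c}$, we have $\E\chi\le\min(U,1)$.

The received numbers $m_k=n_k-l_k$ are independent binomials. Given these, $j$ is Poisson distributed with mean $s^2(G-\gamma_l)^2=(R-\beta)^2$, where
\[
R=\frac{s}{1-T}\sum_kf_k(m_k-Tn_k),\qquad\beta=st\sum_kf_k\le t .
\]
The binomial moments give $\E R=0$, $\E R^2=tU$ and $\E R^4\le3t^2U^2+tU/(1-T)^2$. Hence
\[
\E j=tU+\beta^2,\qquad \E j^2\le\E j+8(\E R^4+\beta^4)\le C\bar U\,\E j .
\]
By the Cauchy--Schwarz inequality,
\[
\E\frac{j}{\bar U+j}\ge\frac{(\E j)^2}{\bar U\,\E j+\E j^2}\ge c\,\frac{\E j}{\bar U}\ge cT\min(U,1).
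\]
Finally, $l_k\le n_k$ implies $\nu_l\le2T\bar U/(1-T)^2$, and so $\phi\ge c\,j/(\bar U+j)$.
\end{proof}

Now take a sequence of protocols with $\nb\to\infty$ and vanishing error. Put $L=\sum_b(1-\chi_b)l_{{\rm c},b}$ and $L_0=4\nb/[\eta(1-T)]$. Consider the events
\[
\mathcal E_1=\Big\{\sum_b\phi_b\ge\frac{c_1T\nb}4\Big\},\qquad
\mathcal E_2=\Big\{\sum_b\chi_b\le\frac\nb2,\ L\le L_0\Big\}.
\]
Lemma~\ref{lem:bright} also holds conditionally on Eve's earlier outcomes. The bounded variables $\phi_b-c_1T\chi_b$ are thus submartingale increments. By Azuma's inequality their sum is at least $-c_1T\nb/4$ with probability $1-o(1)$. By Markov's inequality $L\le L_0$ with probability at least $3/4$. If both hold, then $\mathcal E_1$ or $\mathcal E_2$ occurs.

Let $P_i$ be the probability that $\mathcal E_i$ occurs and the test $\Pi$ is passed. For large $\nb$, at least one of $P_1,P_2$ is at least $1/4$. We show that in either case
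\begin{equation}\label{eq:goal}
\ln\mathcal K\le-D\nb\ln(1-T)-cT\nb+\ln16 .
\end{equation}

\paragraph{First case: $P_1\ge1/4$.}
Weight the outcomes of each block by $e^{\phi}$ and apply Lemma~\ref{lem:dom} to every block. This gives
\[
P_1\le e^{-c_1T\nb/4}\;\E\big[e^{\sum_b\phi_b}\,\mathbf 1_{\rm pass}\big]\le e^{-c_1T\nb/4}\,(1-T)^{-D\nb}/\mathcal K ,
\]
which implies~\eqref{eq:goal}.

\paragraph{Second case: $P_2\ge1/4$.}
The finite-energy capacity~\cite{Falco,Pirandola26} does not apply directly, since only a random subset of the modes is known to be weak. We use interpolation instead.

Put $T'=T/r$. On the central modes, factor the loss as $\mathcal L_{T}=\mathcal L_{T'}\circ\mathcal L_r$. The photons lost in $\mathcal L_r$ are the marked ones: in agreement with the marking rule, $r(1-T')=(1-T)(1-\eta)$. Thus $\chi$ is the outcome of an instrument that acts on the input alone, with
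\[
\mathcal I_0(\rho)=r^{\hat n_{\rm c}/2}\rho\, r^{\hat n_{\rm c}/2},\qquad\mathcal I_1=\mathcal L_r^{\otimes H}-\mathcal I_0 .
\]
In a dark block, $l_{\rm c}$ is the number of photons lost in $\mathcal L_{T'}^{\otimes H}$.

Let $T_\pm=T'e^{\pm\delta}$, where $\delta>0$ is chosen below and tends to zero with $\sigma$. In the central modes of dark blocks, replace the isometry of $\mathcal L_{T'}$ by
\[
\ket n\mapsto\sum_{l+m=n}\binom nl^{1/2}\big[T_+^m(1-T_+)^l\big]^{\frac{1+z}4}\big[T_-^m(1-T_-)^l\big]^{\frac{1-z}4}\ket m\ket l .
\]
By H\"older's inequality this is a contraction for $|\operatorname{Re}z|\le1$. Purify all other steps of the protocol. Let $F(z)$ be the final vector, projected by $\Pi$ and onto $\mathcal E_2$. It is bounded and continuous on the strip and analytic inside. We estimate it in three places.

\emph{At $z=0$.} Each amplitude is the original one times $\omega^{L/2}$, where
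\[
\omega^2=\frac{(1-T_+)(1-T_-)}{(1-T')^2}=1-\frac{2T'(\cosh\delta-1)}{(1-T')^2}.
\]
Hence $\|F(0)\|^2\ge\omega^{L_0}P_2$.

\emph{On $\operatorname{Re}z=1$.} Here $\|F(z)\|\le1$.

\emph{On $\operatorname{Re}z=-1$.} The modified modes undergo $\mathcal L_{T_-}$ and a phase rotation. Drop the condition on $L$. Bound every loss channel that follows the instrument by the first part of Lemma~\ref{lem:dom}. Summed over all values of the $\chi_b$, the intercept--resend replacements produce a normalised separable state. At least $\nb/2$ blocks are dark on $\mathcal E_2$, and $T\le T'$, so
\[
\|F(z)\|^2\le\frac1{\mathcal K}\,(1-T')^{-D\nb}\Big(\frac{1-T'}{1-T_-}\Big)^{H\nb/2}.
\]

By Hadamard's three-lines theorem, the last expression also bounds $\|F(0)\|^4$, and hence $\omega^{2L_0}P_2^2$. For small $\sigma$,
\[
\ln\frac{1-T}{1-T'}\le2\eta T,\qquad
\ln\frac{1-T_-}{1-T'}\ge cT\delta,\qquad
-\ln\omega^2\le CT\delta^2 .
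\]
Taking logarithms, we obtain
\[
\ln\mathcal K\le-D\nb\ln(1-T)+T\nb\Big[2\eta D-cH\delta+C\frac{\delta^2}\eta\Big]+\ln16 .
\]
Choose $\delta$ to be a small constant times $\eta H$, so that $\delta=O(\sigma^{2/3})$. The bracket is then at most $2\eta D-c\eta H^2$. Here $\eta H^2\ge\sigma^2M^3/64\ge1/512$, whereas $\eta D=O(\sigma^{2/3})$. This gives~\eqref{eq:goal} for small $\sigma$.

Dividing~\eqref{eq:goal} by the number of modes, $D\nb\le2\sigma^{-2/3}\nb$, completes the proof of Theorem~\ref{thm}(a). \qed

\subsection{Limit for Coherent States and Intradyne Reception}

Fix $T$; constants may now depend on it. We use the blocks of Sec.~\ref{sec:tent} with $M=2\lceil a_T\sigma^{-2/3}\rceil$, where $a_T$ is chosen at the end. We take $\sigma$ small enough that $s\le1$. Eve keeps only the system $E$ in the state $\ket{\sqrt{1-T}X}$.

\paragraph{Reduction to one block.}
The argument is the standard one~\cite{AC}. Let $\mathsf a,\mathsf b$ be Alice's and Bob's records and $\mathsf e$ Eve's system. The quantity $I(\mathsf a;\mathsf b|\mathsf e)$ starts at zero and does not grow under local processing or public discussion. At the end it bounds the key length, up to terms that vanish in the rate. One block changes it to
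\[
I(\mathsf a;\mathsf b|\mathsf eE)+I(\mathsf a;Y|\mathsf b\mathsf eE)\le I(\mathsf a;\mathsf b|\mathsf e)+h(Y|E)-h(Y|X).
\]
Therefore $D\Kh$ is at most the supremum of $I(X;Y|E)=h(Y|E)-h(Y|X)$ over the laws of $X\in\mathbb C^D$.

\paragraph{An entropy bound.}
Let $(X,Y')$ be any pair with finite second moments. Compare the state of $Y'E$ with the state produced by Gaussian modulation of variance $N$ over pure loss. Their relative entropy does not increase when $Y'$ is discarded. This gives $h(Y'|E)\le\sum_k\E\,w_N(X_k,Y'_k)$, where, with $\bar n=N'/(1+TN)$,
\begin{align*}
w_N(x,y)={}&\ln\frac{\pi(1+TN)(1+\bar n)}{1+N'}+\frac{|y|^2}{1+TN}\\
&+\ln\Big(1+\frac1{\bar n}\Big)\big|\sqrt{1-T}\,x-\sqrt T\,\bar n\,y\big|^2-(1-T)\ln\Big(1+\frac1{N'}\Big)|x|^2 .
\end{align*}
The value of $N$ may differ between modes. Without phase noise, a group of modes with average photon number $N$ thus contributes at most $\kappa_N$ per mode to $I(X;Y|E)$. This is the familiar optimality of Gaussian modulation.

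Let $v=t/\ln(1+t)>1$, and let $Q^0(\cdot|x)$ be the density of $\mathcal{CN}(\sqrt Tx,v\mathbb I)$. As $N\to\infty$ we have $w_N\to\ln[\pi(1+t)]+|y-\sqrt Tx|^2/v$, and so
\begin{equation}\label{eq:winf}
h(Y'|E)\le-\E\ln Q^0(Y'|X)+D\ln\frac{1+t}{v}.
\end{equation}
Without phase noise this yields $I(X;Y|E)\le D\kappa$, because $\kappa=\ln(1+t)+1/v-1$.

For fixed $x$, let $P$ be the true law of $(Y,Z)$. Let $Q$ be the corresponding law with shot-noise variance $v$ in place of 1, and let $q$ be the density of $Z$. Draw $\hat Z$ from $Q_{Z|Y}$ at the actual values of $(X,Y)$, and put $Y'_k=e^{-i\hat Zf_k}Y_k$. Rotations preserve volume, so
\[
h(Y|E)=h(Y'|E\hat Z)+I(\hat Z;Y|E)\le h(Y'|E)+\E\,S(Q_{Z|Y}\|q).
\]
By Bayes' rule, $-\E\ln Q^0(Y'|X)+\E\,S(Q_{Z|Y}\|q)=-\E\ln Q(Y|X)$. Inserting~\eqref{eq:winf} gives
\[
I(X;Y|E)\le\E\,S(P_Y\|Q_Y)+D\ln\frac{1+t}{v}.
\]
Since $S(P\|Q)=D(\ln v+1/v-1)$, the chain rule turns this into
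\begin{equation}\label{eq:Gamma}
I(X;Y|E)\le D\kappa-\E\,\Gamma(X),\qquad\Gamma(x)=\E_P\,S(P_{Z|Y}\|Q_{Z|Y}).
\end{equation}

\paragraph{Bright inputs.}
Call $x$ bright if $Ts^2\sum_kf_k^2|x_k|^2\ge2$. Consider the vector $\xi$ with entries $\sqrt T(1-e^{-i\tau f_k})x_k$. Its norm is 0 at $\tau=0$ and at least 1 at $\tau=s$. Fix $\tau\le s$ with $\|\xi\|=1$.

Shifting $z$ to $z-\tau$ at fixed $y$ multiplies $\sqrt P$ and $\sqrt Q$ by
\[
r_P=e^{(V-W)/2},\qquad r_Q=e^{(V-W/v)/2},
\]
where $W=1+2\operatorname{Re}\langle\zeta,\xi\rangle$ and $V=(2z\tau-\tau^2)/(2s^2)$. Under $P$, the variable $W$ has law $\mathcal N(1,2)$ and is independent of $Z$.

Let $\epsilon(z)=\sqrt{P(z|y)}-\sqrt{Q(z|y)}$. Then
\[
(r_P-r_Q)\sqrt{P(z|y)}=\epsilon(z-\tau)-r_Q\,\epsilon(z).
\]
The squared Hellinger distance $\int\epsilon^2dz$ is at most the relative entropy. Hence
\[
4\,\Gamma(x)\ge\E_P\big[(r_P-r_Q)^2\,\mathbf 1_{r_Q\le1}\big].
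\]
The event $\{1\le W\le2,\ -s/2\le Z\le0\}$ has a fixed positive probability. On it $-1\le V\le0$, so $r_Q\le1$ and $r_Q-r_P\ge\frac12e^{-3/2}(1-1/v)$. Thus $\Gamma(x)\ge c_2>0$ for all bright $x$, with $c_2$ independent of $a_T$.

\paragraph{Dark inputs.}
If $X$ is never bright, its central modes carry on average at most $N_0=8/(Ts^2H)$ photons each. Note that $N_0\to\infty$ as $\sigma\to0$. Removing the phase noise can only increase $I(X;Y|E)$. We use the finite-$N$ entropy bound on the central modes and its limit on the others. With~\eqref{eq:finiteN}, this gives for small $\sigma$
\[
I(X;Y|E)\le D\kappa-H(\kappa-\kappa_{N_0})\le D\kappa-c\,s^2H^2\le D\kappa-c_3a_T^3 ,
\]
with $c_3>0$ independent of $a_T$.

\paragraph{General inputs.}
Let $p$ be the probability that $X$ is bright. Conditioning on this bit lowers $I(X;Y|E)$ by at most its entropy $H_2(p)$. By~\eqref{eq:Gamma} and the two cases above,
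\[
I(X;Y|E)-D\kappa\le H_2(p)-pc_2-(1-p)c_3a_T^3\le\ln\big(e^{-c_2}+e^{-c_3a_T^3}\big).
\]
Choose $a_T$ so large that the right-hand side is at most $-c_2/2$. Dividing by $D=O(\sigma^{-2/3})$ completes the proof of Theorem~\ref{thm}(b). \qed

\section{Conclusion and Outlook}

A true local oscillator costs a fraction of the key that scales as the cube root of linewidth over symbol rate. Neither pilot power, signal processing nor non-classical light changes this exponent. For coherent-state intradyne systems it persists when the LO noise is trusted. Sparse pilots attain it, and for narrow lasers they give almost twice the key that is possible with a dedicated pilot polarisation. Theorem~\ref{thm}(a) also holds for the two-way quantum capacity, since~\eqref{eq:achK} is a rate of entanglement distillation.

The results concern the Wiener model with a constant phase within each slot. The achievable rates assume Gaussian modulation, ideal devices and a known channel whose full environment belongs to Eve. In a QKD run they correspond to collective attacks on blocks whose full statistics have been verified; we have not shown that a covariance test alone certifies them.

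Several questions remain. We have not determined the leading constant, nor whether the factor $\Lambda^{1/3}$ is needed at extreme loss. A finite-size analysis and the extension to QPSK and thermal noise would bring the rate formula closer to deployed systems.

\end{document}
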